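# Linearly ordered subcovers and the γ-property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsaban asked whether a set of reals is a γ-set whenever each of its open ω-covers contains a τ-cover. We show that this is independent of ZFC. If 𝔭 = 𝔠, there is a counterexample that works for all countable Borel ω-covers and is not even Hurewicz. In contrast, $S_1(\Omega,T)$ is equivalent to the γ-property in ZFC, which solves a problem of Scheepers. We also decide all but five of the remaining implications in the Scheepers diagram with τ-covers.

## 1. Introduction

A *space* is an infinite, zero-dimensional, separable metrizable space. Covers of $X$ are countable and do not have $X$ as a member. A cover is:

- an *ω-cover* if each finite subset of $X$ lies in some member;
- a *γ-cover* if it is infinite and each point lies in all but finitely many members;
- a *τ-cover* if each point lies in infinitely many members, and the sets $\{U:x\in U\}$, for $x\in X$, are pairwise comparable under almost inclusion $\subseteq^*$.

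Write $\Gamma\subseteq T\subseteq\Omega\subseteq\mathcal O$ for the open γ-covers, τ-covers, ω-covers and all open covers. Write $\mathcal B_\Gamma,\mathcal B_T$ for the Borel analogues of $\Gamma,T$.

The property $\binom{\mathcal A}{\mathcal C}$ says that each cover in $\mathcal A$ has a subcover in $\mathcal C$. The property $S_1(\mathcal A,\mathcal C)$ says that, given a sequence of covers in $\mathcal A$, one can select one member from each to obtain a cover in $\mathcal C$. In $S_{\rm fin}$ one selects finite, possibly empty, subfamilies. In $U_{\rm fin}$, which applies to covers without finite subcovers, one uses the unions of these subfamilies. The γ-property is $\binom\Omega\Gamma$, and it equals $S_1(\Omega,\Gamma)$ [1]. The Hurewicz and Rothberger properties are $U_{\rm fin}(\mathcal O,\Gamma)$ and $S_1(\mathcal O,\mathcal O)$.

### The problems and previous results

**Tsaban's problem.** Is $\binom\Omega T=\binom\Omega\Gamma$?

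This was the first problem of the *SPM Bulletin* (see [11]). According to [10], it "arises in almost every study of τ-covers". The best result recorded there is that $\binom\Omega T$ implies $S_{\rm fin}(\Gamma,T)$ [9]. Even the equality $\binom\Omega T=S_{\rm fin}(\Omega,T)$ was left open [9, Problem 2.9].

**Scheepers' problem.** Does $S_1(\Omega,T)$ imply the Hurewicz property?

Mildenberger, Shelah and Tsaban [4, §2] proved that $X$ is Hurewicz if $X^2$ satisfies $S_{\rm fin}(\Gamma,T)$. Zdomskyy [12] showed that a positive answer is consistent.

More broadly, [4] left 55 implications among 22 selection properties undecided. Eight are refuted by the construction of Miller, Tsaban and Zdomskyy [5] of two γ-sets with a non-Menger product. Three are decided by Peng's completion of the classical Scheepers diagram [7]. To my knowledge, the other 44 and both problems above have remained open.

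### New results

**Theorem A** (𝔭 = 𝔠). *There is a non-Hurewicz space in which every countable Borel ω-cover contains a τ-cover.*

**Theorem B.** *$\binom\Omega T$ implies $S_1(\Omega,\Omega)$. Consequently $\binom\Omega T=S_{\rm fin}(\Omega,T)$.*

**Corollary.** *The equality $\binom\Omega T=\binom\Omega\Gamma$ is independent of ZFC.*

*Proof.* Every γ-set is Hurewicz, so the equality fails under 𝔭 = 𝔠. By Theorem B, spaces satisfying $\binom\Omega T$ are Rothberger. In Laver's model [3] all Rothberger spaces are countable, and hence are γ-sets. ∎

**Theorem C.** *$S_1(\mathcal A,T)=S_1(\mathcal A,\Gamma)$ for each $\mathcal A\in\{\Gamma,T,\Omega\}$. In particular, Scheepers' problem has a positive answer in ZFC.*

**Theorem D.** *Every Sierpiński set satisfies $S_1(\mathcal B_T,\mathcal B_\Gamma)$. Thus, under CH, $S_1(T,\Gamma)$ does not imply the Rothberger property.*

**Theorem E** (CH). *There is a space satisfying $S_1(\mathcal B_\Gamma,\mathcal B_\Gamma)$ but not $S_{\rm fin}(T,\Omega)$.*

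Together these decide 39 of the 44 implications (§8).

### Method

We use two ideas from Scheepers and Tsaban's *The combinatorics of Borel covers* [8], which does not consider τ-covers. One is to study a countable Borel cover through the Borel image it defines. The other is their construction with *ω-fat* families, in which one arranges that every ω-cover of the set being built is large in the sense of category.

Here fatness is taken relative to a shrinking family of Polish spaces, given by block sequences. Category puts future points *into* selected members of a cover. A τ-cover also requires control over which members they *miss*, and Ramsey theory supplies that control.

We quote two results of [8, §2]:

- A space satisfies $S_1(\mathcal B_\Gamma,\mathcal B_\Gamma)$ if and only if all its Borel images in $\omega^\omega$ are bounded under eventual domination.
- Every Sierpiński set has this property.

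## 2. Preliminaries

The *trace* of a family $(U_i)_{i\in I}$, with $I$ countably infinite, is the map $h(x)=\{i:x\in U_i\}$. The family is:

- an *ω-sequence* on $X$ if finite intersections of sets $h(x)$ are infinite;
- a *τ-sequence* if the sets $h(x)$ are infinite and pairwise $\subseteq^*$-comparable;
- a *γ-sequence* if the sets $h(x)$ are cofinite.

Terms may repeat and may equal $X$. For infinite $a\subseteq I$, the subsequence indexed by $a$ is a γ-sequence on $Y$ exactly when $a$ is a pseudointersection of $h[Y]$.

**Lemma 1.** *For $\mathcal A,\mathcal C\in\{\Gamma,T,\Omega\}$, the properties $S_1(\mathcal A,\mathcal C)$ and $\binom{\mathcal A}{\mathcal C}$ are unchanged when covers are replaced by sequences.*

*Proof.* A finite-to-one enumeration of a cover is a sequence of the same type. Conversely, the terms of a sequence of proper subsets form a cover of the same type, since each point lies in infinitely many members of any ω-cover. So the sequence versions imply the cover versions.

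For the other direction, take sequences $(U^n_k)_k$. Choose distinct points $p_{n,k}\in X$ and delete $p_{n,k}$ from $U^n_k$. All terms become proper. Each point is affected at most once, so neither the hypothesis nor the desired conclusion changes.

For $\binom{\mathcal A}{\mathcal C}$, take a subcover and one index for each of its members. For $S_1$, list all the distinct terms as $W_0,W_1,\dots$ and remove $W_0,\dots,W_n$ from the $n$th cover. This preserves its type and makes every selection finite-to-one. ∎

Given a trace $h$, write $x\prec y$ if $h(x)\subseteq^*h(y)$ and $h(y)\not\subseteq^*h(x)$. Call $Y\subseteq X$ *small* if $h[Y]$ has a pseudointersection.

**Lemma 2.** *Let $h$ be the trace of a τ-sequence on $X$ with no γ-subsequence. A set is small if and only if it has a strict $\prec$-lower bound in $X$. The small sets form a proper σ-ideal containing all singletons.*

*Proof.* If $a$ is a pseudointersection of $h[Y]$, choose $x\in X$ with $a\not\subseteq^*h(x)$. By comparability, $x\prec y$ for all $y\in Y$. Conversely, if $x$ is a lower bound of $Y$, then $h(x)$ is a pseudointersection of $h[Y]$.

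Countable chains have pseudointersections, so countable sets are small. Given countably many small sets, choose a lower bound for each, and then a lower bound for these bounds. This shows that their union is small. ∎

## 3. Proof of Theorem A

We identify $P(\omega)$ with the Cantor space and $l\in\omega$ with $\{0,\dots,l-1\}$.

A *block sequence* $B=(b_i)_{i\in\omega}$ consists of nonempty finite subsets of $\omega$ with $\max b_i<\min b_{i+1}$. We use the following notation:

- $FU(B)$ is the set of nonempty finite unions of blocks.
- $[B]$ is the set of unions of infinitely many blocks. It is naturally homeomorphic to the Polish space $[\omega]^\omega$.
- $[B]^*$ is the set of finite modifications of members of $[B]$.
- $C\le B$ means that all blocks of $C$ lie in $FU(B)$, and $C\le^*B$ means that all but finitely many do.

If $C\le^*B$, then $[C]^*\subseteq[B]^*$. We need three standard facts.

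**(H)** Every finite colouring of $FU(B)$ is constant on $FU(C)$ for some $C\le B$. This is Hindman's theorem [2].

**(M)** Every finite Borel colouring of $[B]$ is constant on $[C]$ for some $C\le B$. Indeed, Milliken's theorem [6] says that a finite Borel colouring of $\{D:D\le B\}$ is constant on $\{D:D\le C\}$ for some $C\le B$. Give $D$ the colour of $\bigcup D$.

**(G)** If $Z$ is Borel and nonmeager in $[B]$, there are $d\in FU(B)$ and $C\le B$, with all blocks above $d$, such that $d\cup z\in Z$ for all $z\in[C]$.

To verify (G), we may assume that the blocks of $B$ are the singletons. There is a basic open set $N=\{x:x\cap m_0=d\}$, with $d\ne\emptyset$, such that $Z$ contains the intersection of a decreasing sequence of dense open sets $O_j\subseteq N$. Recursively choose $m_{j+1}$ and a nonempty $c_j\subseteq[m_j,m_{j+1})$ such that each $x\in N$ with $x\cap[m_j,m_{j+1})=c_j$ lies in $O_j$. This is done by treating the finitely many possible values of $x\cap m_j$ in turn. Then $C=(c_j)$ works.

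**Definition.** Let $Y\subseteq P(\omega)$. A sequence $(U_k)$ of Borel subsets of $P(\omega)$ is *fat for $(Y,B)$* if, for all finite $E\subseteq Y$, all $x\in[B]$ and all $l\in\omega$, there are infinitely many $k$ with
$$E\cup\{x\triangle s:s\subseteq l\}\subseteq U_k.$$

**Lemma 3.** *Suppose that $|Y|<\mathfrak p$ and $(U_k)$ is fat for $(Y,B)$. Then there are a subsequence $(V_j)$, with trace $h$, and $C=(c_j)\le B$ such that:*

1. *$h(y)$ is cofinite for each $y\in Y$;*
2. *for each $x\in[C]^*$, either $h(x)$ is cofinite or $h(x)=^*\{j:c_j\subseteq x\}$.*

*Proof.* **Step 1: one move.** A *position* is a pair $(B',l)$, where $B'\le B$ has all its blocks in $[l,\infty)$. Given a position, let
$$Z_k=\{x\in[B']:s\cup x\in U_k\text{ for all }s\subseteq l\},$$
and let $K$ be the set of $k$ for which $Z_k$ is nonmeager in $[B']$.

Fix a finite $E\subseteq Y$ and $m\in\omega$. By fatness, the sets $Z_k$ with $k>m$ and $E\subseteq U_k$ cover $[B']$, so one of them is nonmeager. Hence $(U_k)_{k\in K}$ is an ω-sequence on $Y$. Since $|Y|<\mathfrak p$, there is an infinite $A\subseteq K$ such that $(U_k)_{k\in A}$ is a γ-sequence on $Y$. Call the elements of $A$ the available *moves*.

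For each $k\in A$, apply (G) to $Z_k$, and then apply (M) once for each $s\subseteq l$. We obtain $d\in FU(B')$, a sequence $B''\le B'$ above $d$, and $e:P(l)\to\{0,1\}$ such that
$$s\cup d\cup z\in U_k,\qquad s\cup z\in U_k\iff e(s)=1$$
for all $s\subseteq l$ and $z\in[B'']$. Fix these choices. The move $k$ leads to the position $(B'',\max d+1)$.

**Step 2: a sequence of moves.** Start at $(B,0)$ and consider the countable tree of finite increasing sequences of moves. At each node $\sigma$, infinitely many moves are available, and they index a γ-sequence on $Y$. Since $|Y|<\mathfrak p\le\mathfrak b$, we can choose an available move $k_\sigma$ at each node so that each $y\in Y$ lies in $U_{k_\sigma}$ for all but finitely many $\sigma$.

Follow these choices from the root. We get $k_0<k_1<\cdots$, a block sequence $(d_n)\le B$, numbers $l_0=0$ and $l_{n+1}=\max d_n+1$, and functions $e_n:P(l_n)\to\{0,1\}$. The sequence $(U_{k_n})$ is a γ-sequence on $Y$. Moreover, whenever $s\subseteq l_n$ and $z$ is a union of infinitely many $d_i$ with $i>n$,
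$$s\cup d_n\cup z\in U_{k_n},\qquad s\cup z\in U_{k_n}\iff e_n(s)=1.\tag{1}$$

**Step 3: stabilization.** By compactness, there are an infinite $N\subseteq\omega$ and $e:[\omega]^{<\omega}\to\{0,1\}$ such that $e_n(s)\to e(s)$ along $N$ for every finite $s$. Put $D_{-1}=(d_n)_{n\in N}$ and $m_0=0$.

Given $D_{j-1}$ and $m_j$, discard finitely many blocks of $D_{j-1}$ so that each $d_n$ contained in a remaining block satisfies
$$l_n\ge m_j,\qquad e_n(s)=e(s)\text{ for all }s\subseteq m_j.$$
By (H), the remaining sequence has a refinement $D_j$ such that, for each $s\subseteq m_j$, the function $u\mapsto e(s\cup u)$ is constant on $FU(D_j)$.

Let $c_j$ be the first block of $D_j$, and let $d_{n_j}$ be the first of the $d_n$ contained in $c_j$. Set
$$m_{j+1}=\max c_j+1,\qquad V_j=U_{k_{n_j}}.$$
Then $C=(c_j)\le B$, and conclusion 1 holds.

Let $x\in[C]^*$ and write $s_j=x\cap m_j$. Choose $j_0$ such that $x\setminus m_{j_0}$ is a union of blocks $c_j$ with $j\ge j_0$. Fix $j\ge j_0$. If $c_j\subseteq x$, then $x=s_j\cup d_{n_j}\cup z$ with $z$ as in (1). Otherwise $x=s_j\cup z$ with $z$ as in (1). Therefore
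$$x\in V_j\iff c_j\subseteq x\ \text{ or }\ e(s_j)=1.$$
For all large $j$ we have $s_j=s_{j_0}\cup u$ with $u\in FU(D_{j_0})$. So $e(s_j)$ is eventually constant, which gives conclusion 2. ∎

**The construction.** Assume 𝔭 = 𝔠. Enumerate all sequences of Borel subsets of $P(\omega)$ as $(U^\alpha_k)_k$, and all members of $\omega^\omega$ as $f_\alpha$, for $\alpha<\mathfrak c$. We construct points $x_\alpha$ and a $\le^*$-decreasing sequence of block sequences $B_\alpha$. Put
$$X_\alpha=\{x:x=^*x_\beta\text{ for some }\beta<\alpha\},$$
so that $|X_\alpha|<\mathfrak p$.

At stage $\alpha$, choose a block sequence $B$ with $B\le^*B_\beta$ for all $\beta<\alpha$. To see that one exists for $\alpha>0$, consider the sets $\{u\in FU(B_\beta):\min u>m\}$, for $\beta<\alpha$ and $m\in\omega$. These are fewer than 𝔭 subsets of a countable set, and their finite intersections are infinite. They have a pseudointersection, and it contains a suitable block sequence.

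There are two cases.

- If $(U^\alpha_k)$ is fat for $(X_\alpha,B)$, let $C_\alpha$ be given by Lemma 3 and put $x_\alpha=\bigcup C_\alpha$.
- Otherwise, put $C_\alpha=B$ and let $x_\alpha\in[B]$ witness the failure of fatness.

In both cases, let $B_\alpha=(b_i)$ consist of blocks of $C_\alpha$ contained in $x_\alpha$, chosen so sparsely that
$$\min b_{i+1}>f_\alpha(\max b_i+1)\quad\text{for all }i.\tag{2}$$

Let $X=\bigcup_{\alpha<\mathfrak c}X_\alpha$. For $\beta>\alpha$ we have $x_\beta\in[B_\alpha]^*$, so $x_\beta\subseteq^*x_\alpha$. Thus any two members of $X$ are $\subseteq^*$-comparable. Also, $X\setminus X_\alpha\subseteq[C_\alpha]^*$ for every $\alpha$.

**Every Borel ω-cover contains a τ-cover.** Enumerate the cover bijectively as $(U^\alpha_k\cap X)_k$ for a suitable $\alpha$. The first case occurred at stage $\alpha$, since otherwise some finite subset of $X_{\alpha+1}$ would lie in only finitely many members of the cover.

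Take the subsequence given by Lemma 3, with $C_\alpha=(c_j)$. For each $x\in X$, the trace $h(x)$ is either cofinite or almost equal to the infinite set $\{j:c_j\subseteq x\}$. The map $x\mapsto\{j:c_j\subseteq x\}$ preserves $\subseteq^*$. So the traces are pairwise comparable, and the subsequence is a τ-cover.

**$X$ is not Hurewicz.** Continuous images of Hurewicz spaces in $\omega^\omega$ are bounded. The map $x\mapsto\nu_x$, where $\nu_x(n)=\min(x\setminus n)$, is continuous on $X$. Fix $\alpha$ and write $B_\alpha=(b_i)$. Since $x_{\alpha+1}\subseteq^*\bigcup B_\alpha$, inequality (2) gives
$$\nu_{x_{\alpha+1}}(\max b_i+1)>f_\alpha(\max b_i+1)$$
for all large $i$. So no $f_\alpha$ bounds the image. ∎

## 4. Proof of Theorem B

Let $X$ satisfy $\binom\Omega T$. If every open τ-sequence has a γ-subsequence, then $X$ is a γ-set and hence satisfies $S_1(\Omega,\Omega)$.

Otherwise, fix an open τ-sequence $(V_k)$ without a γ-subsequence, and use it to define small sets. By Lemma 2 and second countability, the union of all small open sets is small. Its complement is therefore infinite, so there are infinitely many pairwise disjoint open sets $G_i$ that meet this complement. No $G_i$ is small.

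**Claim.** *Let $G$ be open and not small, and let $\mathcal U_k\in\Omega$ for $k\in\omega$. There are $U_k\in\mathcal U_k$ such that every finite subset of $X\setminus G$ lies in some $U_k$.*

*Proof.* Since $G$ is not small, only finitely many $V_k$ contain it. Discard these and reindex. The sets
$$W_{k,U}=V_k\cap(U\cup G)\qquad(k\in\omega,\ U\in\mathcal U_k)$$
form an open ω-sequence. Choose a τ-subsequence, with index set $J$ and trace $h$. For $y\in G$,
$$h(y)=\{(k,U)\in J:y\in V_k\}.\tag{3}$$
Let $\pi(k,U)=k$, and fix points $z_k\in G\setminus V_k$. We make two observations.

First, $\pi[h(y)]$ is infinite for each $y\in G$. Otherwise, the intersection of $h(y)$ with the finitely many sets $h(z_k)$, $k\in\pi[h(y)]$, would be empty.

Second, $h[G]$ has no pseudointersection $a$. If $\pi[a]$ were infinite, it would witness that $G$ is small. If it were finite, $a$ would have an infinite fibre over some $k$, contradicting $a\subseteq^*h(z_k)$.

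For each $k\in\pi[J]$, choose $U_k$ with $(k,U_k)\in J$. Choose the other $U_k$ arbitrarily. Let $E\subseteq X\setminus G$ be finite and nonempty, and let $x\in E$ have $\subseteq^*$-least trace. By the second observation, some $y\in G$ satisfies $h(x)\not\subseteq^*h(y)$. Hence $h(y)\subseteq^*h(x)$.

By (3) and the first observation, $h(y)$ contains infinitely many pairs $(k,U_k)$. All but finitely many of them satisfy $E\subseteq W_{k,U_k}$. Since $E\cap G=\emptyset$, this gives $E\subseteq U_k$. ∎

Given a sequence of ω-covers, split it into infinitely many infinite subsequences. Apply the claim to the $i$th subsequence and $G_i$. Every finite set misses some $G_i$, so the selected sets form an ω-cover. This proves $S_1(\Omega,\Omega)$.

Passing to a τ-subcover of the selected ω-cover gives $S_{\rm fin}(\Omega,T)$. Conversely, $S_{\rm fin}(\Omega,T)$ applied to a constant sequence gives $\binom\Omega T$. ∎

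## 5. Proof of Theorem C

First let $\mathcal A\in\{\Gamma,T\}$, and let $X$ satisfy $S_1(\mathcal A,T)$. Call $Y\subseteq X$ *good* if, for all open sequences $(U^n_k)_k$ of type $\mathcal A$ on $X$, some selection $(U^n_{k_n})_n$ is a γ-sequence on $Y$. Singletons are good.

*Of any two disjoint open sets $G_0,G_1$, at least one is good.* The argument is a local form of the even–odd argument in [4, §3]. Suppose that the sequences $(U^{i,n}_k)_k$, $n\in\omega$, witness that $G_i$ is not good, for $i=0,1$. Put
$$W^{i,n}_k=U^{i,n}_k\cup G_{1-i}.$$
These sequences are still of type $\mathcal A$, because each trace is either unchanged or becomes the whole index set. Select one term $W^{i,n}$ from each to obtain a τ-sequence.

For each $i$, some $x_i\in G_i$ misses $W^{i,n}$ for infinitely many $n$. But $x_i$ belongs to every $W^{1-i,n}$. So the traces of $x_0$ and $x_1$ are incomparable, a contradiction.

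It follows that at most one point has no good neighbourhood. By second countability, $X=\bigcup_{i\in\omega}Y_i$ with each $Y_i$ good.

Applying goodness to the countable family of all tails $(U^n_k)_{k\ge j}$ gives the following stronger statement.

> (∗) If $Y$ is good and the open sequences $(U^n_k)_k$ have type $\mathcal A$, there are infinite sets $A_n$ such that each $y\in Y$ lies in $U^n_k$ for all but finitely many pairs $(n,k)$ with $k\in A_n$.

**The case $\mathcal A=\Gamma$.** Given γ-sequences $(U^n_k)_k$, apply (∗) successively to $Y_0,Y_1,\dots$, each time passing to the subsequences obtained. This gives infinite sets $A^0_n\supseteq A^1_n\supseteq\cdots$. Choose $k_n\in A^n_n$. Since $k_n\in A^i_n$ for all $n\ge i$, the selection is a γ-sequence on each $Y_i$, and so on $X$.

**The case $\mathcal A=T$.** Suppose that some open τ-sequence has no γ-subsequence. By (∗), every $Y_i$ is small with respect to it, contradicting Lemma 2. So $X$ satisfies $\binom T\Gamma$. By the preceding case it also satisfies $S_1(\Gamma,\Gamma)$. Together these give $S_1(T,\Gamma)$.

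**The case $\mathcal A=\Omega$.** The property $S_1(\Omega,T)$ implies both $\binom\Omega T$ and $S_1(T,T)=S_1(T,\Gamma)$. Together these give $S_1(\Omega,\Gamma)$.

The reverse implications follow from $\Gamma\subseteq T$. ∎

## 6. Proof of Theorem D

Let $X\subseteq\mathbb R$ be a Sierpiński set, that is, an uncountable set meeting every null set in a countable set. It satisfies $S_1(\mathcal B_\Gamma,\mathcal B_\Gamma)$ by [8]. So it suffices to show that every Borel τ-sequence on $X$ has a γ-subsequence.

Suppose that one does not. Extend its terms to Borel subsets of $\mathbb R$. Then $\prec$ is a Borel strict partial order on $\mathbb R$. Let $\mu$ be a probability measure equivalent to Lebesgue measure, and put $L(x)=\{y\in\mathbb R:y\prec x\}$.

By Lemma 2, countable subsets of $X$ have lower bounds in $X$. Hence $\mu(L(x))$ attains its minimum over $X$, say at $a$. The Borel set
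$$A=\{x\in L(a):\mu(L(x))=\mu(L(a))\}$$
contains $X\cap L(a)$.

For $x\in A$, the set $L(x)$ has full measure in $L(a)$, so almost every $y\in A$ satisfies $y\prec x$. By Fubini's theorem, $\{(x,y)\in A^2:y\prec x\}$ has full measure in $A^2$. So does its reflection, and the two sets are disjoint. Therefore $\mu(A)=0$.

Thus $X\cap L(a)$ is countable, and so is small. The set $X\setminus L(a)$ is also small, as witnessed by $h(a)$. This contradicts Lemma 2.

Finally, Sierpiński sets exist under CH. They are not null, so they are not Rothberger. ∎

## 7. Proof of Theorem E

We work in a product of rapidly growing finite trees. Lemma 4 is an elementary density result of the kind studied by Furstenberg–Weiss and Pach–Solymosi–Tardos. Lemma 5 is in the spirit of the partition theorems for products of finite sets of Di Prisco–Llopis–Todorčević and Shelah–Zapletal.

A *$d$-tree*, for $d\ge1$, is a partial order isomorphic to $2^{<d}$. It carries the probability measure that gives mass $2^{-i}/d$ to each node of level $i$. Subsets carry the induced order.

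**Lemma 4.** *A subset $S$ of measure at least $\delta>0$ in a $d$-tree contains a $d'$-tree with $d'\ge\delta d/2$.*

*Proof.* Define the rank of $s\in S$ to be the largest $r$ such that $S$ contains an $r$-tree with root $s$. Above a node of rank $r$, the nodes of rank $r$ form a chain, since two incomparable ones would yield an $(r+1)$-tree. This chain has mass at most twice that of its least node.

The minimal nodes of rank $r$ form an antichain, of mass at most $1/d$. So each rank has mass at most $2/d$, and the largest rank is at least $\delta d/2$. ∎

Define
$$\varepsilon_0=\tfrac14,\qquad N_j=\varepsilon_j^{-j-1},\qquad R_j=2^{<N_j},\qquad\varepsilon_{j+1}=\varepsilon_j2^{-|R_j|-1},$$
and let $Z=\prod_jR_j$. A *box* is a sequence $P=(P_j)$ in which $P_j\subseteq R_j$ is a $d_j$-tree and
$$\lim_{j\to\infty}d_j\varepsilon_j^m=\infty\quad\text{for every }m.$$
The sequence $(R_j)$ is a box. Write $Q\le^*P$ if $Q_j\subseteq P_j$ for all large $j$. Let $[P]^*$ be the set of $x\in Z$ with $x(j)\in P_j$ for all large $j$.

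Every sequence of boxes $P^0\ge^*P^1\ge^*\cdots$ has a lower bound. Indeed, choose $j_0<j_1<\cdots$ such that, for $j\ge j_i$, we have $P^i_j\subseteq\dots\subseteq P^0_j$ and the height of $P^i_j$ is at least $i\varepsilon_j^{-i}$. Use $P^i_j$ for $j_i\le j<j_{i+1}$, and $R_j$ for $j<j_0$.

**Lemma 5.** *For every box $P$ and Borel map $\Psi:Z\to\omega^\omega$, there is a box $Q\le^*P$ such that the image of $[Q]^*$ under $\Psi$ is bounded.*

*Proof.* For each finite initial segment $s$ of a point of $Z$, let $\Psi_s(x)$ be the value of $\Psi$ at the point obtained by overwriting the beginning of $x$ with $s$. Give $\prod P_j$ the product measure. By Lusin's theorem, there is a compact $K_0\subseteq\prod P_j$, of measure at least $\varepsilon_0$, on which all the maps $\Psi_s$ are continuous. The set $\bigcup_s\Psi_s[K_0]$ is σ-compact, hence bounded. It therefore suffices to find a box $Q$ with $\prod Q_j\subseteq K_0$.

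Suppose that $K_j\subseteq\prod_{i\ge j}P_i$ is compact and has measure at least $\varepsilon_j$. For a set of tails $z$ of measure at least $\varepsilon_j/2$, the section $\{a\in P_j:(a,z)\in K_j\}$ has measure at least $\varepsilon_j/2$. There are at most $2^{|R_j|}$ possible sections. So there is $S_j\subseteq P_j$, of measure at least $\varepsilon_j/2$, such that the compact set
$$K_{j+1}=\{z:S_j\times\{z\}\subseteq K_j\}$$
has measure at least $\varepsilon_{j+1}$.

By induction, $S_0\times\dots\times S_j\times K_{j+1}\subseteq K_0$. Since $K_0$ is closed, $\prod S_j\subseteq K_0$. By Lemma 4, $S_j$ contains a $d'_j$-tree $Q_j$ with $d'_j\ge\varepsilon_jd_j/4$. These trees form the required box. ∎

**The construction.** Partition $\omega$ into infinite sets $A_n$, $n\in\omega$. Using CH, enumerate the Borel maps $Z\to\omega^\omega$ as $\Psi_\alpha$, and the subsets of $\omega$ that meet every $A_n$ in a finite set as $D_\alpha$, for $\alpha<\omega_1$.

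We build a $\le^*$-decreasing sequence of boxes $P^\alpha$. At stage $\alpha$, choose a box $Q^\alpha$ below all earlier $P^\beta$ such that $\Psi_\alpha$ is bounded on $[Q^\alpha]^*$. By changing finitely many coordinates, we may assume that all its trees have height at least 2. Let $a_j,b_j$ be the two immediate successors of the root in $Q^\alpha_j$. Set
$$x_\alpha(j)=a_j,\qquad y_\alpha(j)=\begin{cases}b_j&j\in D_\alpha,\\a_j&j\notin D_\alpha,\end{cases}\qquad P^\alpha_j=\{t\in Q^\alpha_j:t\supseteq a_j\}.$$
Let $X=\{x_\alpha,y_\alpha:\alpha<\omega_1\}$.

**$X$ satisfies $S_1(\mathcal B_\Gamma,\mathcal B_\Gamma)$.** Every Borel map $X\to\omega^\omega$ extends to some $\Psi_\alpha$. All but countably many points of $X$ lie in $[Q^\alpha]^*$, so the image of $X$ is bounded. Now apply the characterization from [8].

**$X$ fails $S_{\rm fin}(T,\Omega)$.** For each $n$, consider the clopen sets
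$$U_{j,t}=\{x\in X:x(j)\subseteq t\}\qquad(j\in A_n,\ t\in R_j),$$
and let $h_n$ be their trace. Each $h_n(x)$ is infinite. We have $h_n(x_\alpha)=^*h_n(y_\alpha)$, since $D_\alpha\cap A_n$ is finite. For $\beta>\alpha$ we have $h_n(x_\beta)\subseteq^*h_n(x_\alpha)$, since $x_\beta\in[P^\alpha]^*$.

If $j\in D_\alpha$, then no $U_{j,t}$ contains both $x_\alpha$ and $y_\alpha$. Every $j$ lies in some $D_\alpha$, so all the sets $U_{j,t}$ are proper. Thus for each $n$ they form a τ-cover $\mathcal U_n$.

Choose finitely many members of each $\mathcal U_n$, with one index $(j,t)$ for each. The coordinates $j$ used form some $D_\alpha$, so no chosen set contains $\{x_\alpha,y_\alpha\}$. Hence the chosen sets do not form an ω-cover. ∎

## 8. Consequences for the diagram

We use the numbering of [4], whose table of implications is reproduced in [11]:

- 0–3 are $S_1(\Gamma,\mathcal C)$ and 4–7 are $S_1(T,\mathcal C)$, for $\mathcal C=\Gamma,T,\Omega,\mathcal O$.
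- 8–10 are $S_1(\Omega,\mathcal C)$ and 18–20 are $U_{\rm fin}(\mathcal O,\mathcal C)$, for $\mathcal C=\Gamma,T,\Omega$.
- 12–17 are $S_{\rm fin}$ of $(\Gamma,T),(\Gamma,\Omega),(T,T),(T,\Omega),(\Omega,T),(\Omega,\Omega)$.
- 11 and 21 are the Rothberger and Menger properties.

Among the 55 open entries, the example of [5] refutes $4,5,6\to10,17$ and $14,15\to17$. Peng [7] proves $18\to13$ and refutes $20\to13$, and hence also $20\to15$. Our theorems, combined with the known arrows, give the following. Here $\nrightarrow$ means that a counterexample is consistent.

| Theorem | Entries decided | Number |
|---|---|---|
| A | $12,14\nrightarrow0,1,18$; $\ 16\nrightarrow0,1,4,5,8,9,18$ | 13 |
| B | $16\to2,3,6,7,10,11$ | 6 |
| C | $1\to0,18$; $\ 5\to0,4,18$; $\ 9\to0,4,8,18$ | 9 |
| D | $4,5,6,7\nrightarrow11$ | 4 |
| E | $0,1,2,12,13,18,19\nrightarrow15$ | 7 |

Five entries are not decided here. Four ask whether $S_{\rm fin}(\Gamma,T)$ or $S_{\rm fin}(T,T)$ implies $S_1(\Gamma,\Omega)$ or $S_1(\Gamma,\mathcal O)$. The fifth asks whether $U_{\rm fin}(\mathcal O,T)$ implies $S_{\rm fin}(\Gamma,\Omega)$.
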